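\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\arr}{arr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\ut}{\underline{\theta}}
\newcommand{\ue}{\underline{\eta}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Minimal generators and the exact degree bound for invariants of quivers of dimension $(2,\ldots,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
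\maketitle

\begin{abstract}
A minimal system of generators is found for the algebra of invariants of any quiver of dimension $(2,\ldots,2)$, in every characteristic. The largest degree of a generator, taken over all strongly connected quivers with $n$ vertices, $d$ arrows and longest primitive closed path of length $m$, is computed exactly for all $n,d,m$. The proofs rest on a parity invariant of closed paths and on an extremal problem for weighted trees.
\end{abstract}

\section{Introduction}\label{s_intro}

Throughout the paper $K$ is an infinite field, with no restriction on its characteristic. We write $[\alpha]$ for the integer part of $\alpha$ and $\delta(i,j)$ for the Kronecker symbol.

By a {\it quiver} $\Q$ we mean a finite directed graph, possibly with loops and parallel arrows. Its sets of vertices and arrows are $\ver(\Q)$ and $\arr(\Q)$. An arrow $a$ goes from its tail $a''$ to its head $a'$. A {\it path} of degree $s\geq1$ is a word $h=a_1\cdots a_s$ in arrows with $a_i'=a_{i+1}''$. It is {\it closed} at $v$ if $a_1''=a_s'=v$, and closed paths at the same vertex are {\it incident}. When the base vertex plays no role, a closed path is identified with its cyclic shifts. For a closed path $h$, let $\deg_v(h)$ be the number of its visits to a vertex $v$. Its {\it multidegree} $\mdeg(h)\in\mathbb N^{\arr(\Q)}$ records how often each arrow occurs. A {\it primitive path} is a closed path that visits no vertex twice.

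Given a dimension vector $\n$, attach a generic $\n_{a'}\times\n_{a''}$ matrix $X_a$ to each arrow $a$. The polynomials in the entries of these matrices that are fixed by $\prod_v GL(\n_v)$ form the algebra of invariants $I(\Q,\n)$. It is generated by the coefficients of the characteristic polynomials of the matrices $X_h=X_{a_s}\cdots X_{a_1}$, where $h=a_1\cdots a_s$ is a closed path. This is due to Le Bruyn and Procesi~\cite{LBP} in characteristic zero and to Donkin~\cite{Donkin} in general. The relations in arbitrary characteristic were found by Zubkov~\cite{Zubkov}.

We study $I(\Q)=I(\Q,(2,\ldots,2))$ and abbreviate $\tr(X_h)$, $\det(X_h)$ to $\tr(h)$, $\det(h)$. Let $I(\Q)^+$ be the ideal of invariants without constant term. Elements of $(I(\Q)^+)^2$ are called {\it decomposable}. Homogeneous invariants form a minimal homogeneous system of generators (m.h.s.g.) exactly when they give a basis of $\overline{I(\Q)}=I(\Q)^+/(I(\Q)^+)^2$. Let $D(\Q)$ be the largest degree in such a system. Since every closed path lies in one strongly connected component, only strongly connected quivers need to be considered. Let $\Q(n,d,m)$ be the set of those with $n$ vertices and $d$ arrows whose longest primitive path has degree $m$. We always assume that this set is non-empty, and put
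$$D(n,d,m)=\max\{D(\Q)\mid \Q\in\Q(n,d,m)\}.$$

For a quiver with one vertex, a m.h.s.g.\ of $I(\Q)$ is known from \cite{Sibirskii,Procesi,DKZ}. For arbitrary quivers and dimension vectors, polynomial degree bounds are given in~\cite{LBP} in characteristic zero and by Derksen and Makam~\cite{DM} in general. Much sharper bounds in dimension $(2,\ldots,2)$ are due to Lopatin. In~\cite{LopI} he proved, for $d\geq2$, that $D(n,d,m)\leq md$ if $\Char(K)=2$ and $D(n,d,m)\leq 3n$ otherwise. To state his later refinement, define integers $r,k,j,q$ by
$$r=d-n+1,\qquad n=km+j\ \text{ with }1\leq j\leq m,\qquad q=r-2k.$$
For $n>m$, Theorem~1.2 of~\cite{LopII} says the following.
\begin{enumerate}
\item[$\bullet$] If $\Char(K)=2$, then $M-m\leq D(n,d,m)\leq M$, where $M=m(2r-1)$ for $q\leq0$ and $M=m(r-2)+2n$ for $q\geq1$.
\item[$\bullet$] If $\Char(K)\neq2$, then $D(n,d,m)\leq3n$, with equality for $q\geq m+1$.
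\end{enumerate}
Our first result determines $D(n,d,m)$ in all cases.

\begin{theo}\label{t_degree}
Let $n>m$.
\begin{enumerate}
\item[1)] If $\Char(K)=2$, then $D(n,d,m)=2m(r-1)$ for $q\leq0$. For $q\geq1$ we have $D(n,d,m)=m(r-2)+2n-\Delta$, where
$$\Delta=\begin{cases}
j,& q=1,\\
\delta(j,m),& q=2,\\
\min\{j,\ m-j\},& q=3,\\
\min\{j-[2j/q],\ m-j+1\},& q\geq4\text{ even},\\
\min\{j,\ m-j+1\},& q\geq5\text{ odd}.
\end{cases}$$
\item[2)] If $\Char(K)\neq2$, then
$$D(n,d,m)=\begin{cases}
m\,[(3r-1)/2],& q\leq0,\\
3n-2j,& q=1,\\
3n-j-\delta(j,m),& q=2,\\
3n,& q\geq3.
\end{cases}$$
\end{enumerate}
Let $n=m$. Then $D(n,d,m)=2m$ for $r\leq2$. For $r\geq3$ it equals $rm$ if $\Char(K)=2$, and $3m$ otherwise.
\end{theo}

The case $n=m$ follows from~\cite{LopI,LopII} and is included for completeness. For $n>m$ and $\Char(K)=2$, the theorem shows that the bound $M$ is attained only when $q=2$, $j<m$ or $q=3$, $j=m$. For $\Char(K)\neq2$, the bound $3n$ is attained if and only if $d\geq n+2[(n-1)/m]+2$.

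In~\cite{LopSI} Lopatin found a minimal generating set for the semi-invariants in dimension $(2,\ldots,2)$ and noted that the same problem for $I(\Q)$ was open. Our second result solves it. We need three definitions.

Let $h$ be a closed path. An arrow is {\it simple} if it occurs in $h$ exactly once, and {\it repeated} if it occurs more than once. The repeated arrows, with orientation ignored, divide the vertices of $h$ into connected components, which we call {\it clusters}. A cluster may consist of one vertex. A {\it double path} of $h$ is a primitive path all of whose arrows are repeated. These notions depend only on $\mdeg(h)$.

For a simple arrow $a$, let $\pi_h(a)$ be the next simple arrow along $h$, read cyclically. Its tail lies in the cluster of $a'$. So if $\mdeg(g)=\mdeg(h)$, then for each cluster $W$ the map $\pi_g^{-1}\pi_h$ permutes the simple arrows with head in $W$. We say that $g$ and $h$ have the same {\it type} if they have the same multidegree and all these permutations are even.

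Finally, cut $h$ at every visit to a cluster $W$ and regard each of the resulting {\it pieces} as one arrow, identifying equal pieces. This gives a closed path $h_W$ in a quiver $\Q_W$ with vertex set $W$ (the $h$-restriction of~\cite{LopI}). A double path $c$ lying in $W$ is also a path in $\Q_W$. Let $\nu(h,c)$ be the number of connected components of the support of $\mdeg(h_W)-2\mdeg(c)$. Here the {\it support} of a vector consists of the arrows on which it is non-zero, together with their ends.

\begin{theo}\label{t_gens}
Let $\Q$ be any quiver and $h$ a closed path in $\Q$.
\begin{enumerate}
\item[1)] If $\Char(K)=2$, then $\tr(h)$ is indecomposable if and only if the type of $h$ contains no path $a^2$ or $a^2b$, where $a,b$ are incident closed paths.
\item[2)] If $\Char(K)\neq2$, then $\tr(h)$ is indecomposable if and only if $\deg_v(h)\leq3$ for every vertex $v$ and $\nu(h,c)$ is even for every double path $c$ of $h$.
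\item[3)] These conditions depend only on the type of $h$. Choose one path $h$ from each type satisfying the relevant condition, omitting squares of primitive paths. The traces of the chosen paths, together with $\det(c)$ for all primitive paths $c$, form a m.h.s.g.\ of $I(\Q)$.
\end{enumerate}
\end{theo}

We start from Lopatin's presentation of $\overline{I(\Q)}$, recalled as Theorem~\ref{t_rel}. We also take from~\cite{LopI,LopII} the splitting of a multidegree into single and double primitive paths, the bound $r$ on their number, and the idea of testing whether the removal of a double path disconnects the support. Trees related to ours occur in~\cite{LopII,LopSI}.

In Section~\ref{s_rel} we show that the types are exactly the classes of paths linked by the relations. Section~\ref{s_signs} deals with signs and proves Theorem~\ref{t_gens}, with an extension to dimension vectors with entries $1$ and $2$. In Section~\ref{s_aux} we attach trees to an indecomposable trace, and in Section~\ref{s_trees} we solve the resulting extremal problem. The upper bounds of Theorem~\ref{t_degree} are proved in Section~\ref{s_upper}, and quivers attaining them are built in Section~\ref{s_examples}.

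\section{Relations between indecomposable invariants}\label{s_rel}

Equality in $\overline{I(\Q)}$ is denoted by $\equiv$. The following result is deduced from Zubkov's theorem in \cite[Lemma~4.1]{LopI}.

\begin{theo}[Lopatin]\label{t_rel}
The space $\overline{I(\Q)}$ is spanned by the elements $\tr(h)$ and $\det(h)$, where $h$ ranges over closed paths up to cyclic shift. All linear relations between them are linear combinations of the following ones, where $a,b,c$ are incident closed paths:
\begin{enumerate}
\item[(a)] $\tr(a^2)\equiv-2\det(a)$ and $\det(ab)\equiv0$;
\item[(b)] $\tr(a^2b)\equiv0$;
\item[(c)] $\tr(abc)\equiv-\tr(bac)$.
\end{enumerate}
\end{theo}

We call the passage from $abc$ to $bac$ a {\it swap}. For incident closed paths $a_i$, one can turn $a_1a_2a_3a_4$ into $a_3a_1a_2a_4$ by one swap and also by two. Hence, as observed in~\cite{LopI},
\begin{equation}\label{e_four}
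\tr(h)\equiv0\quad\text{if }\Char(K)\neq2\text{ and }\deg_v(h)\geq4\text{ for some }v.
\end{equation}

Fix the multidegree $\ud=(\delta_a)$ of a closed path. Let $E$ consist of $\delta_a$ distinct copies of each arrow $a$, and let $E_v$ be the set of copies with head $v$. A {\it transition system} is a permutation $\pi$ of $E$ with $\pi(e)''=e'$ for all $e$. It is a {\it circuit} if it has only one cycle. For any transition systems $\pi,\rho$, the permutation $\pi^{-1}\rho$ preserves each $E_v$. Let $p_v(\pi,\rho)$ be its sign on $E_v$, and put $H=\prod_v\Alt(E_v)$.

Every circuit spells a closed path of multidegree $\ud$, and every such path arises in this way. Two circuits spell the same path if and only if they are conjugate under the group $R$ that permutes the copies of each arrow among themselves. Let $\tau\in R$ transpose two copies of $a$. Then $\tau\rho\tau=\rho\,(\rho^{-1}\tau\rho)\,\tau$, and the last two factors are transpositions in $E_{a''}$ and $E_{a'}$. Therefore
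\begin{equation}\label{e_flip}
\text{replacing $\rho$ by $\tau\rho\tau$ changes the signs $p_{a'}$ and $p_{a''}$ and no others;}
\end{equation}
for a loop the two changes cancel. Swaps apply to circuits as well. The swap $abc\to bac$ multiplies a circuit on the right by the $3$-cycle formed by the last arrows of $a,b,c$, and this $3$-cycle lies in $H$.

The next lemma is a parity analogue of the classical theorems on transformations of Euler tours, which go back to Kotzig~\cite{Kotzig}.

\begin{lemma}\label{l_conn}
Circuits $\pi,\rho$ are connected by swaps if and only if $\rho\in\pi H$.
\end{lemma}
\begin{proof}
Necessity has just been shown. For sufficiency, regard the elements of $E$ as different arrows and use induction on $\#E$. The case $\#E=1$ is trivial. Take $e\in E_v$ and put $l=\#E_v$. If $l\leq2$, then $\pi(e)=\rho(e)$. If $l\geq3$, then $\pi$ spells a product of $l$ closed paths at $v$, and swaps put these in any order. So at least $l-1$ of the $l$ arrows leaving $v$ can be made the successor of $e$. The same holds for $\rho$, and $2(l-1)>l$. Thus in both cases we may assume that $\pi(e)=\rho(e)=f$, where $f\neq e$.

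Replace $e,f$ by a single arrow $ef$. The new permutation $\pi^{-1}\rho$ is the old one with the fixed point $e$ deleted and $f$ renamed $ef$, so it is still even at every vertex. By induction the new circuits are connected by swaps, and these are also swaps of the old circuits.
\end{proof}

\begin{lemma}\label{l_type}
Two closed paths are connected by swaps if and only if they have the same type.
\end{lemma}
\begin{proof}
Let circuits $\pi,\rho$ spell closed paths $g,h$ of multidegree $\ud$. For a cluster $W$ put $p_W=\prod_{v\in W}p_v(\pi,\rho)$. By~\eqref{e_flip}, conjugating $\rho$ by $R$ preserves all $p_W$. Since the repeated arrows connect each cluster, such conjugation realizes every change of the signs $p_v$ that preserves all $p_W$. By Lemma~\ref{l_conn}, $g$ and $h$ are therefore connected by swaps if and only if all $p_W=1$.

It remains to show that $p_W$ is the sign of $\pi_g^{-1}\pi_h$ on the simple arrows with head in $W$. If there are no simple arrows, then there is only one cluster, and $p_W=\sgn(\pi^{-1}\rho)=1$. Otherwise let $\mu$ be the transition system equal to $\rho$ on $E_v$ for $v\in W$ and to $\pi$ elsewhere. Every cycle of $\mu$ contains a simple arrow, since a cycle without one would lie in one cluster and so be a cycle of $\pi$ or of $\rho$. Hence the first return map $\bar\mu$ of $\mu$ on the simple arrows has the same number $z$ of cycles as $\mu$. It equals $\pi_h$ on the arrows with head in $W$ and $\pi_g$ on the others. Thus $p_W=\sgn(\pi^{-1}\mu)=(-1)^{z-1}=\sgn(\pi_g^{-1}\bar\mu)$, as required.
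\end{proof}

\begin{lemma}\label{l_sep}
Suppose $\tr(h)\not\equiv0$, $c$ is a double path of $h$, and $h\neq c^2$. Then $\nu(h,c)\geq2$.
\end{lemma}
\begin{proof}
If $\nu(h,c)=0$, then $h=c^2$. Suppose $\nu(h,c)=1$, and let $W$ be the cluster of $c$. By Euler's theorem, $\mdeg(h_W)-2\mdeg(c)$ is the multidegree of a closed path $f$ in $\Q_W$. As $\Q_W$ is connected, we can take $f$ and $c$ incident. The path $h_W$ has only one cluster, and two cyclic permutations of the same set have the same sign. So $h_W$ has the type of $c^2f$, and by Lemma~\ref{l_type} swaps turn $h_W$ into $c^2f$. These are also swaps of $h$, whence $\tr(h)\equiv0$, a contradiction.
\end{proof}

\section{Signs and minimal generators}\label{s_signs}

If $\Char(K)\neq2$, we must decide whether an odd number of swaps can return a path to itself. We use Schur's double cover of the symmetric group~\cite{Schur}. The device of lifting $3$-cycles to elements of order three is familiar from the Fried--Serre lifting invariant (see~\cite{Serre}).

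If $\deg_v(h)\leq3$ for all $v$, then at most one repeated arrow enters any vertex and at most one leaves it. In that case the repeated arrows of a cluster form either one double path or one non-closed (possibly empty) path through distinct vertices.

\begin{lemma}\label{l_sign}
Suppose $\deg_v(h)\leq3$ for all $v$.
\begin{enumerate}
\item[a)] If all $\nu(h,c)$ are even, then there is a function with values $\pm1$ on the type of $h$ that changes sign under every swap.
\item[b)] If some $\nu(h,c)$ is odd, then an odd number of swaps turns $h$ into itself.
\end{enumerate}
\end{lemma}
\begin{proof}
Let a circuit $\pi$ spell $h$. We may assume that $N=\#E\geq2$.

\smallskip
\textbf{1. A sign on circuits.} Take the real Clifford algebra with generators $\gamma_e$, $e\in E$, and relations $\gamma_e\gamma_f+\gamma_f\gamma_e=\delta(e,f)$. For $e\neq f$ put $\gamma_{ef}=\gamma_e-\gamma_f$, so that $\gamma_{ef}^2=1$. The reflection in $\gamma_{ef}$ transposes $\gamma_e$ and $\gamma_f$. By the standard description of the Pin group \cite[Ch.~I, \S2]{LM}, the group generated by $-1$ and the $\gamma_{ef}$ maps onto $\Sym(E)$ by $\gamma_{ef}\mapsto(e\,f)$, with kernel $\{\pm1\}$. A permutation $g$ of $E$ acts on the algebra by $g(\gamma_e)=\gamma_{g(e)}$, and it takes lifts of $\rho$ to lifts of $g\rho g^{-1}$.

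Let $V$ be the span of the $\gamma_{ef}$. The subalgebra generated by $V$, modulo the span of products of fewer than $N-1$ vectors, is the line $\bigwedge^{N-1}V$. This gives a linear functional $\lambda$ on the subalgebra with
\begin{equation}\label{e_lambda}
\lambda(g(x))=\sgn(g)\lambda(x).
\end{equation}
A permutation with at least two cycles is a product of fewer than $N-1$ transpositions, so $\lambda$ vanishes on its lifts. The lifts of $N$-cycles are the products $\pm\gamma_{e_1e_2}\cdots\gamma_{e_{N-1}e_N}$ with distinct $e_i$. We normalize $\lambda$ to take values $\pm1$ on them.

If $E_v=\{e_1,e_2,e_3\}$, put $u_v=\gamma_{e_1e_2}\gamma_{e_2e_3}$. Then $u_v+u_v^{-1}=-1$, that is, $1+u_v+u_v^2=0$. The $u_v$ commute, so they generate a $3$-group $\tilde H$ that maps isomorphically onto $H$. It is stable under $R$, because $u_v^{\pm1}$ are the only lifts of order three of the $3$-cycles on $E_v$.

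Fix a lift $\tilde\pi$ of $\pi$. For $\rho\in\pi H$, let $\tilde\rho$ be its lift in $\tilde\pi\tilde H$, and put $F(\rho)=\lambda(\tilde\rho)$. Then $F=\pm1$ on circuits and $F=0$ elsewhere. For each $3$-cycle $\sigma\in H$ we have
$$F(\rho)+F(\rho\sigma)+F(\rho\sigma^2)=0.$$
If $\rho$ and $\rho\sigma$ are circuits, this forces $F(\rho\sigma)=-F(\rho)$. So $F$ changes sign under every swap.

\smallskip
\textbf{2. Renaming the copies.} Let $R_0\subset R$ be the stabilizer of $\pi H$ under conjugation. By Lemmas~\ref{l_conn} and~\ref{l_type}, the paths of the type of $h$ correspond to the $R_0$-orbits of circuits in $\pi H$. For $g\in R_0$ we have $g(\tilde\pi\tilde H)=\xi(g)\tilde\pi\tilde H$, where $\xi:R_0\to\{\pm1\}$ is a homomorphism. By~\eqref{e_lambda},
$$F(g\rho g^{-1})=\chi(g)F(\rho),\qquad\text{where }\chi(g)=\xi(g)\sgn(g).$$
By~\eqref{e_flip} and the shape of the clusters, $g\in R$ lies in $R_0$ if and only if the arrows on whose copies $g$ is odd form a union of double paths. For a double path $c$, choose two copies of each of its arrows and let $g_c$ interchange the copies in each pair. Then $R_0$ is generated by the $g_c$ and by elements of order three, and $\chi=1$ on the latter. We claim that
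\begin{equation}\label{e_chi}
\chi(g_c)=(-1)^{\nu(h,c)}.
\end{equation}
This implies the lemma. In case a), $F$ is constant on $R_0$-orbits and gives the required function. In case b), the circuits $\pi$ and $g_c\pi g_c^{-1}$ both spell $h$, are connected by swaps, and have opposite values of $F$.

\smallskip
\textbf{3. Proof of~\eqref{e_chi}.} Let $l=\deg(c)$ and $g=g_c$, and let $C\subset E$ be the set of the $2l$ chosen copies. At a vertex $v$ of $c$ with $\deg_v(h)=3$, exactly one incoming copy and one outgoing copy lie outside $C$. Multiplying $\pi$ by an element of $\Alt(E_v)$, we make the second the successor of the first. Doing this at all such $v$ gives $\rho=\alpha\beta\in\pi H$, where $\alpha$ permutes $C$ and $\beta$ permutes $E\setminus C$.

The cluster of $c$ is $W=\ver(c)$, and $\rho$ agrees with $\pi$ at vertices outside $W$. So the cycles of $\beta$ are formed by the pieces of $h$ that remain when $C$ is removed. At most one of these pieces starts at any vertex, so $\beta$ has $\nu(h,c)$ cycles. The permutation $\alpha$ commutes with $g$. It is either one $2l$-cycle or a pair of $l$-cycles interchanged by $g$. Since $\sgn(\rho)=\sgn(\pi)$, the number of cycles of $\rho$ is odd. Hence the first alternative occurs exactly when $\nu(h,c)$ is even.

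Write $\tilde\rho=\pm\tilde\alpha\tilde\beta$, where $\tilde\alpha$ and $\tilde\beta$ involve only generators indexed by $C$ and $E\setminus C$, respectively. As $g$ commutes with $\rho$ and fixes $\tilde\beta$, we have $g(\tilde\alpha)=\xi(g)\tilde\alpha$. If $\alpha$ is a $2l$-cycle, then~\eqref{e_lambda} for the set $C$ gives $\xi(g)=\sgn(g)$, so $\chi(g)=1$. Otherwise we can take $\tilde\alpha=x\,g(x)$, where $x$ and $g(x)$ are products of $l-1$ vectors in disjoint sets of generators. Then $g(\tilde\alpha)=g(x)\,x=(-1)^{l-1}\tilde\alpha$, and $\chi(g)=(-1)^{l-1}(-1)^l=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_gens}]
The relations of Theorem~\ref{t_rel} respect multidegrees, so we fix a multidegree $\ud$. If $\ud=2\mdeg(c)$ with $c$ primitive, the only spanning elements are $\tr(c^2)$ and $\det(c)$. The only relation is $\tr(c^2)\equiv-2\det(c)$, and all the claims hold.

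For any other $\ud$, the relations (a) say that all determinants vanish and that $\tr(abab)\equiv0$ for incident $a,b$. The latter follows from (b) and (c), since a swap turns $abab$ into $a^2b^2$. By Lemma~\ref{l_type}, the component of $\overline{I(\Q)}$ of multidegree $\ud$ is thus a direct sum indexed by types. The summand of a type is spanned by the trace of any one of its paths.

If $\Char(K)=2$, then (c) only identifies the traces within a type. So the summand vanishes exactly when the type contains some $a^2b$. If $\Char(K)\neq2$, then (b) follows from (c). So the summand is non-zero exactly when the type carries a $\pm1$-valued function that changes sign under swaps. Now apply~\eqref{e_four} and Lemma~\ref{l_sign}.
\end{proof}

\begin{cor}
Let all entries of $\n$ be $1$ or $2$. In the system of Theorem~\ref{t_gens}, keep only the determinants of paths that avoid the vertices of dimension $1$ and the traces of paths that visit each such vertex at most once. The result is a m.h.s.g.\ of $I(\Q,\n)$.
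\end{cor}
\begin{proof}
The restriction $I(\Q)\to I(\Q,\n)$ is surjective by Donkin's theorem. It sends each discarded generator to zero or to a product of two traces. It remains to show that it is injective in the multidegrees that pass at most once through each vertex $v$ of dimension $1$. If an invariant of such a multidegree involves the matrices at $v$, it is linear in $X_bX_a$, where $a$ enters and $b$ leaves $v$, or in $\tr(X_a)$ for a loop $a$ at $v$. The coefficients depend only on the other matrices. Matrices of rank one span all matrices, so lowering the dimension at $v$ to $1$ kills no non-zero invariant of this kind. Apply this to one vertex at a time.
\end{proof}

\section{Notation and auxiliary results}\label{s_aux}

A {\it circulation} is a vector $\ue\in\mathbb N^{\arr(\Q)}$ that is balanced, i.e., has equal inflow and outflow at each vertex. In sums we identify a closed path with its multidegree. Every circulation is a sum of primitive paths. Let $|\ue|$ be the sum of the entries of $\ue$. Let $\ver(\ue)$ be the vertex set of its support, and $\kappa(\ue)$ the number of components of the support. For a set $X$ of vertices put
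$$\ep_X(\ue)=\#\{a\mid \eta_a>0,\ a''\in X\}-\#(X\cap\ver(\ue)),\qquad \ep(\ue)=\ep_{\ver(\Q)}(\ue).$$
This number is non-negative, additive in $X$, and non-decreasing in $\ue$. The balanced rational vectors on the support of $\ue$ form its {\it cycle space}, which has dimension $\ep(\ue)+\kappa(\ue)$.

From now on $\Q\in\Q(n,d,m)$, so the cycle space of $\Q$ has dimension $r$. We can cover $\ver(\Q)$ by a sequence of primitive paths, each of which, after the first, contains both an old and a new vertex. These paths are linearly independent, so
\begin{equation}\label{e_nonempty}
n\leq r(m-1)+1.
\end{equation}
In particular, $n>m$ implies $r\geq2$ and $m\geq2$.

In this section and in Section~\ref{s_upper}, $h$ is a closed path with $\tr(h)\not\equiv0$ that is not the square of a primitive path. Subtracting doubled primitive paths for as long as possible, write
$$\ud=\mdeg(h)=\ut+2c_1+\cdots+2c_t.$$
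Here the $c_i$ are primitive, and there is no primitive $c$ with $\ut\geq2c$. Put $\ep=\ep(\ut)$.

\begin{lemma}\label{l_thin}
Let $\ut^0$ be the restriction of $\ut$ to a component of its support. Any decomposition of $\ut^0$ into primitive paths has at most $\ep(\ut^0)+1$ summands, and $|\ut^0|\leq\#\ver(\ut^0)+m\,\ep(\ut^0)$. Hence any decomposition of $\ut$ has at most $\ep+\kappa(\ut)$ summands, and $|\ut|\leq\#\ver(\ut)+m\ep$.
\end{lemma}
\begin{proof}
Each summand contains an arrow $a$ with $\theta_a=1$, so the summands are linearly independent. The first has degree at most $\#\ver(\ut^0)$, and each of the others has degree at most $m$.
\end{proof}

Let $W$ be a cluster. A piece of $h$ is either a repeated arrow or begins with a simple arrow, so it is determined by its first arrow. Thus the arrows of $\Q_W$ correspond bijectively to the arrows of $h$ with tail in $W$, with the same multiplicities.

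Let $t_W$ be the number of the $c_i$ lying in $W$, and call $W$ {\it active} if $t_W\geq1$. For an active $W$ put
$$\ut_W=\mdeg(h_W)-2\sum_{c_i\text{ in }W}c_i,\qquad \kappa_W=\kappa(\ut_W).$$
The bijection above gives $\ver(\ut_W)=W\cap\ver(\ut)$ and $\ep(\ut_W)=\ep_W(\ut)$.

\begin{lemma}\label{l_tree}
For an active cluster $W$ there are a tree $T_W$, whose edges are the $c_i$ lying in $W$, and a partition of $W$ into non-empty parts $X_u$ indexed by the nodes of $T_W$, such that:
\begin{enumerate}
\item[a)] if $c_i$ is the edge $uv$, then $\ver(c_i)$ lies in $X_u\cup X_v$ and meets both parts;
\item[b)] each component of the support of $\ut_W$ lies in one part;
\item[c)] if $u$ is a leaf, then $X_u$ contains such a component. In particular, $\kappa_W\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We consider only those $c_i$ that lie in $W$. By Lemma~\ref{l_sep}, the support of $\mdeg(h_W)-2c_i$ has at least two components. Let $U_i$ be the vertex set of one of them, and call $U_i$ and $W\setminus U_i$ the sides of $c_i$. Every $c_l$ with $l\neq i$, and every component of $\ut_W$, lies in one side of $c_i$. Each side contains at least one of these. The path $c_i$ meets both of its sides, because $\Q_W$ is connected.

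Let the $X_u$ be the non-empty cells of the common refinement of these partitions into two sides. Then b) holds, and each $c_i$ meets exactly two cells. Join these two cells by an edge. The resulting graph $T_W$ is connected. The edge $c_i$ is the only edge between the two sides of $c_i$, so $T_W$ is a tree. If $u$ is a leaf on the edge $c_i$, then $X_u$ is a side of $c_i$. It contains no $c_l$ entirely, so it contains a component of $\ut_W$.
\end{proof}

\begin{lemma}\label{l_count}
With $W$ ranging over the active clusters, we have
\begin{gather}
t_W+\ep_W(\ut)+\kappa_W-1\leq\ep_W(\ud),\label{e_local}\\
t+\ep+\sum\nolimits_W(\kappa_W-1)\leq \ep(\ud)\leq r-1,\label{e_global}\\
t+\ep+\kappa(\ut)\leq r,\qquad \deg(h)\leq m(r+t).\label{e_rank}
\end{gather}
\end{lemma}
\begin{proof}
By Lemma~\ref{l_tree}, each $c_i$ has an arrow joining two different parts. This arrow belongs to no other $c_l$. It is not in the support of $\ut_W$, and hence not in that of $\ut$. So the $c_i$ lying in $W$ are linearly independent modulo the cycle space of $\ut_W$. The cycle space of $\Q_W$ has dimension $\ep_W(\ud)+1$, which gives~\eqref{e_local}. Summing over all clusters, and using monotonicity for the inactive ones, gives~\eqref{e_global}. The same independence argument in $\Q$ gives the first inequality in~\eqref{e_rank}. By Lemma~\ref{l_thin} it implies $|\ut|\leq m(r-t)$, and the second inequality follows.
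\end{proof}

\section{Weighted trees}\label{s_trees}

A {\it weighted tree} is a tree with $t\geq1$ edges, integer weights $1\leq x_u\leq m$ at its nodes, and $s$ {\it legs}. A leg is a half-edge attached to a node, and every leaf must carry at least one. Let $\val(u)\geq2$ be the number of edges and legs at $u$. The {\it value} of the weighted tree is
$$\Phi=2\sum_{\text{edges }uv}\min\{m,x_u+x_v\}+\sum_{\text{legs}}x_u,$$
where a leg contributes the weight of its node. Put $e_{uv}=x_u+x_v-m$ and
$$A=\sum_{\text{edges }uv}|e_{uv}|\geq0,\qquad B=\sum_u(\val(u)-2)(m-x_u)\geq0.$$
From $2\min\{m,x\}=m+x-|x-m|$ and $\sum_u(\val(u)-2)=s-2$ we obtain
\begin{equation}\label{e_value}
\Phi=m(t+s-2)+2\sum\nolimits_u x_u-A-B.
\end{equation}
Note that the number $\Delta$ of Theorem~\ref{t_degree} always satisfies $\Delta\leq j\leq m$.

\begin{lemma}\label{l_opt}
Let $n>m$ and $q\geq1$. If a weighted tree has $\sum_u x_u\leq n$ and $t+s\leq r$, then $\Phi\leq m(r-2)+2n-\Delta$.
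\end{lemma}
\begin{proof}
Adding legs, we may assume that $t+s=r$. Put $w=n-\sum_u x_u$. By~\eqref{e_value}, we must show that $\Lambda=2w+A+B$ is at least $\Delta$.

\smallskip
\textbf{1. Branches.} Take as the root a node of largest weight among those with $\val(u)\geq3$, or any node if there are none. Write its weight as $m-y$, where $0\leq y\leq m-1$. Then $B\geq(s-2)y$.

Orient the tree away from the root. At each other node, choose one outgoing edge or leg to continue the incoming edge. This divides the edges and legs into $s$ {\it branches}. A branch starts at a node $u_0$, passes through $l\geq0$ further nodes $u_1,\ldots,u_l$, and ends with a leg at $u_l$. Every node except the root is a further node of exactly one branch.

Let $s_0$ and $s_1$ be the numbers of branches with $l$ even and with $l$ odd. Let $Z_0$ and $Z_1$ be the sums of $m-x_{u_0}$ over these two kinds of branches. The number of branches starting at $u$ is $\val(u)$ for the root and $\val(u)-2$ otherwise. Therefore
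$$B=Z_0+Z_1-2y,\qquad Z_0\geq s_0y,\qquad Z_1\geq s_1y.$$
In a branch with $l$ even, mark the edges $u_1u_2,u_3u_4,\ldots$; in a branch with $l$ odd, mark $u_0u_1,u_2u_3,\ldots$. Then $x_{u_1}+\cdots+x_{u_l}$ equals $[l/2]m$ plus the sum of $e_{uv}$ over the marked edges of the branch, plus $m-x_{u_0}$ if $l$ is odd. Let $e$ be the sum of $e_{uv}$ over all marked edges, so that $|e|\leq A$. Put $N=1+\sum[l/2]$, the sum being over all branches. Counting weights, and then edges and legs, gives
$$J:=n-Nm=w-y+Z_1+e,\qquad r=2N-2+s_0+2s_1.$$
As $s\geq2$, we have $r\geq2N$. Moreover,
\begin{align}
\Lambda-J&=w+(A-e)+Z_0-y\geq(s_0-1)y,\label{e_minus}\\
\Lambda+J&=3w+(A+e)+Z_0+2Z_1-3y\geq(A+e)+(r-2N-1)y.\label{e_plus}
\end{align}
If $y=0$, then an edge at the root has $e_{uv}\geq1$, so $A\geq1$ and $A+e\geq1$.

\smallskip
\textbf{2. The cases.} If $N<k$, then $J\geq m+j$, and~\eqref{e_minus} gives $\Lambda\geq J-y>j$.

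Let $N=k$, so that $J=j$. If $s_0\geq1$, then $\Lambda\geq j$ by~\eqref{e_minus}. If $s_0=0$, then $q=2(s-1)$ is even, and we have both $\Lambda\geq j-y$ and $\Lambda\geq(s-2)y$. Hence $(s-1)\Lambda\geq(s-2)j$, and by integrality $\Lambda\geq j-[2j/q]$. If $j=m$, we also have $\Lambda\geq m-y\geq1$, as needed for $q=2$.

Let $N=k+1$, so that $J=j-m$, $q\geq2$ and $r-2N-1=q-3$. For $q=3$, inequality~\eqref{e_plus} gives $\Lambda\geq m-j$. For $q\geq4$ it gives $\Lambda\geq m-j+(A+e)+y\geq m-j+1$. For $q=2$ only the case $j=m$ needs proof. Here $s_0=2$ and $J=0$, so~\eqref{e_minus} gives $\Lambda\geq\max\{y,A\}\geq1$.

Finally, if $N\geq k+2$, then $q\geq4$, and~\eqref{e_plus} gives $\Lambda\geq2m-j-y\geq m-j+1$.
\end{proof}

\section{Upper bounds}\label{s_upper}

The determinants in Theorem~\ref{t_gens} have degree at most $2m$, and every value in Theorem~\ref{t_degree} is at least $2m$. So it suffices to bound the degree of a path $h$ as in Section~\ref{s_aux}, whose notation we keep.

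\begin{lemma}\label{l_char2}
One of the following holds:
\begin{enumerate}
\item[a)] $\deg(h)\leq mr$;
\item[b)] $\deg(h)\leq m(r-3)+2n$;
\item[c)] $\deg(h)$ is at most the value of a weighted tree of total weight at most $n$ that has at most $r$ edges and legs altogether.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be the number of active clusters, and let $Y$ be the set of vertices outside them. If $p=0$, then a) holds by~\eqref{e_rank}.

For an active $W$, give each node $u$ of $T_W$ the weight $x_u=\min\{m,\#X_u\}$, and attach one leg to $u$ for each component of $\ut_W$ in $X_u$. By Lemma~\ref{l_tree} this is a weighted tree, and $\deg(c_i)\leq\min\{m,x_u+x_v\}$ for the edge $c_i=uv$. Also $\#\ver(\ut_W)\leq\sum_{\text{legs}}x_u+\#W-\sum_u x_u$. So~\eqref{e_value} yields
\begin{equation}\label{e_cluster}
2\sum_{c_i\text{ in }W}\deg(c_i)+\#\ver(\ut_W)\leq m(t_W+\kappa_W-2)+2\,\#W.
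\end{equation}
Adding these inequalities and using Lemma~\ref{l_thin} and~\eqref{e_global}, we get
$$\deg(h)\leq m\Big(t+\ep+\sum\nolimits_W(\kappa_W-2)\Big)+2n\leq m(r-1-p)+2n.$$
This proves b) when $p\geq2$.

Now let $W$ be the only active cluster, and put $\kappa=\kappa_W$. In each component of $\ut_W$, replace the arrows of $\Q_W$ by the corresponding pieces. This gives $\ut=\ut^1+\cdots+\ut^\kappa$, where each $\ut^l$ is a circulation with connected support, and different supports can meet only in $Y$. Put $\mu=\kappa-\kappa(\ut)\geq0$. Decompose each $\ut^l$ into primitive paths, and let $s$ be the total number of summands. By Lemma~\ref{l_thin} and~\eqref{e_rank},
$$s\leq\ep+\kappa-\mu\leq r-t.$$

Suppose $\mu=0$, so that the supports of the $\ut^l$ are disjoint. Add the vertices of $\ut^l$ to the part $X_u$ that contains the $l$-th component of $\ut_W$. The enlarged parts $\hat X_u$ are still disjoint. Give $u$ the weight $\min\{m,\#\hat X_u\}$ and one leg for each summand lying in $\hat X_u$. This weighted tree satisfies c).

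Suppose $\mu\geq1$. Choose one summand $b_l$ from each $\ut^l$. Together they make at most $\#\ver(\ut_W)$ visits to $W$. We can select $\kappa-\mu$ of them in different components of $\ut$, and together these make at most $\#Y$ visits to $Y$. One more of them makes at most $\#Y$ visits to $Y$, and each of the remaining $\mu-1$ makes at most $m$. The other $s-\kappa$ summands have degree at most $m$. Hence
$$|\ut|\leq\#\ver(\ut_W)+2\,\#Y+m(\mu-1+s-\kappa)\leq\#\ver(\ut_W)+2\,\#Y+m(\ep-1).$$
By~\eqref{e_cluster} and~\eqref{e_global}, $\deg(h)\leq m(t+\kappa+\ep-3)+2n\leq m(r-3)+2n$.
\end{proof}

\begin{cor}\label{c_char2}
If $\Char(K)=2$, then $D(n,d,m)$ is at most the value given in Theorem~\ref{t_degree}.
\end{cor}
\begin{proof}
If $n=m$, then Lemma~\ref{l_char2} and~\eqref{e_value} give $\deg(h)\leq mr$. Let $n>m$. Then $t\leq r-2$: this follows from $r\geq2$ if $t=0$, and from~\eqref{e_global} otherwise. So $\deg(h)\leq2m(r-1)$ by~\eqref{e_rank}, which settles the case $q\leq0$. For $q\geq1$, each alternative of Lemma~\ref{l_char2} gives $\deg(h)\leq m(r-2)+2n-\Delta$. In a) we use $\Delta\leq j\leq n-m$, in b) we use $\Delta\leq m$, and in c) we use Lemma~\ref{l_opt}.
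\end{proof}

For the rest of this section $\Char(K)\neq2$. By~\eqref{e_four}, $\deg_v(h)\leq3$ for all $v$, so the clusters have the shape described before Lemma~\ref{l_sign}. In particular, the active clusters are exactly the vertex sets of the double paths, and each has $t_W=1$. Hence~\eqref{e_global} gives
\begin{equation}\label{e_half}
2t+\ep\leq r-1.
\end{equation}

\begin{lemma}\label{l_three}
At most $m[(r-1)/2]$ vertices are visited three times by $h$.
\end{lemma}
\begin{proof}
Since $\ep(\ud)\leq r-1$, it suffices to show that the number $z$ of such vertices in a cluster $W$ is at most $m[\ep_W(\ud)/2]$. If $W$ is active, then $\#W\leq m$, and $\ep_W(\ud)\geq2$ by~\eqref{e_local}.

Otherwise the repeated arrows in $W$ form a path $v_1\to\cdots\to v_l$. The quiver $\Q_W$ has $f=\ep_W(\ud)+1$ other arrows, each of which occurs once in $h_W$. Say that an arrow from $v_b$ to $v_a$ {\it covers} $v_i$ if $a\leq i\leq b$. An arrow covers at most $m$ vertices. Indeed, its piece, with closed subpaths outside $W$ deleted, forms a primitive path together with $v_a\to\cdots\to v_b$.

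Every closed path at $v_i$ in $\Q_W$ contains an arrow covering $v_i$, namely the first arrow whose head has index at most $i$. So a vertex visited three times is covered by at least three of the $f$ arrows. Thus $z=0$ if $f\leq2$, and $z\leq fm/3$ in general. This suffices unless $f=4$, because $f/3\leq[(f-1)/2]$ for $f=3$ and for $f\geq5$. If $f=4$, then the first and the last vertex visited three times are covered by a common arrow, so $z\leq m$.
\end{proof}

\begin{cor}\label{c_char0}
If $\Char(K)\neq2$, then $D(n,d,m)$ is at most the value given in Theorem~\ref{t_degree}.
\end{cor}
\begin{proof}
We always have $\deg(h)\leq3n$. By~\eqref{e_rank} and~\eqref{e_half}, $\deg(h)\leq m[(3r-1)/2]$. These two bounds settle the cases $n=m$, $q\leq0$ and $q\geq3$. Let $n>m$. If $q=1$, then Lemma~\ref{l_thin} and~\eqref{e_half} give
$$\deg(h)\leq2tm+n+m\ep\leq n+m(r-1)=3n-2j.$$
If $q=2$, then Lemma~\ref{l_three} gives $\deg(h)\leq2n+km=3n-j$.

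It remains to exclude equality for $q=2$, $j=m$. Suppose $\deg(h)=(3k+2)m$. Then~\eqref{e_rank} and~\eqref{e_half} force $t=k\geq1$ and $\ep\leq1$, so $|\ut|\geq n+m$. By Lemma~\ref{l_thin}, some component $\ut^0$ has $\ep(\ut^0)=1$ and $|\ut^0|=\#\ver(\ut^0)+m$. It is a sum of at most two primitive paths, each of degree at most $\min\{m,\#\ver(\ut^0)\}$. So there are two of them, and both pass through every vertex of $\ut^0$. As the support of $\ud$ is connected, one of these vertices lies on some $c_i$. It is visited at least four times, a contradiction.
\end{proof}

\section{Examples}\label{s_examples}

All our extremal quivers come from one construction. Let $T$ be a rooted tree with weights $1\leq x_u\leq m$ and with $r$ edges and legs altogether. Here we also allow a single node, and leaves without legs. Assume that all nodes except the root have weight less than $m$, and that the root carries a leg or an edge $uv$ with $x_u+x_v\leq m$.

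For each node $u$, take a directed path $P_u$ on $x_u$ vertices. For each leg at $u$, add an arrow from the last vertex of $P_u$ to the first. For each edge from a parent $u$ to a child $v$, add two arrows that close up $P_v$ and the first $\min\{x_u,m-x_v\}$ vertices of $P_u$ into a primitive path. Thus a leg gives a primitive path of degree $x_u$, and an edge gives one of degree $\min\{m,x_u+x_v\}$. Call these $r$ paths {\it basic}.

Each $P_u$ lies in a basic path, so the quiver is strongly connected. It has $\sum x_u$ vertices and $\sum x_u+r-1$ arrows. Every added arrow ends at the first vertex of some $P_u$, so a primitive path enters each $P_u$ at most once. As $T$ is a tree, every primitive path is therefore basic. We may also {\it stretch} a basic path of degree less than $m$ by inserting a new vertex into one of its added arrows. This preserves $r$ and creates no further primitive paths.

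Give each leg multiplicity $1$ and each edge multiplicity $1$ or $2$. Let $h$ be any closed path whose multidegree $\ud$ is the sum of the basic paths with these multiplicities. Its double paths are the basic paths of the edges of multiplicity $2$. Part~1) of the next lemma uses the argument of \cite[Lemma~7.1]{LopI}.

\begin{lemma}\label{l_ex}
The invariant $\tr(h)$ is indecomposable in each of the following cases.
\begin{enumerate}
\item[1)] $\Char(K)=2$, and every leaf carries a leg.
\item[2)] $\Char(K)\neq2$, $x_u+x_v\leq m$ for every edge $uv$, and the multiplicities at each node add up to at most $3$, with equality at both ends of each edge of multiplicity $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Theorem~\ref{t_gens}.

\textbf{1)} Suppose $a^2$ or $a^2b$ has multidegree $\ud$. Deleting a primitive subpath $c$ from both copies of $a$ shows that the support of $\ud-2c$ is connected or empty. But $c$ comes from an edge of $T$, and this support has arrows on both sides of the edge and none across it.

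\textbf{2)} Clearly $h$ visits no vertex more than three times. Let $c$ come from an edge $uv$ of multiplicity $2$, and let $W=\ver(c)$. Then $\mdeg(h_W)-2c$ consists of $P_u$, $P_v$, and one piece leaving the last vertex of each. The piece leaving $P_u$ stays on its own side of the edge $uv$, so it ends at the first vertex of $P_u$. The same holds for $P_v$. Hence $\nu(h,c)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_degree}]
By Corollaries~\ref{c_char2} and~\ref{c_char0}, it remains to attain the stated values. Adding loops to a quiver changes neither $n$, nor $m$, nor the indecomposability of a given trace. We write $(x_0,\ldots,x_t)$ for a chain of nodes with these weights, rooted at the first node. An exponent denotes repetition of a block of weights. The last node carries one leg, and the root carries as many further legs as are needed to reach $r$ edges and legs.

\smallskip
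\textbf{1. The case $n=m$.} Take a single node of weight $m$ with $r$ legs. For $r=1$, the determinant of the basic path has degree $2m$. Otherwise Lemma~\ref{l_ex} gives degree $rm$, provided $\Char(K)=2$ or $r\leq3$. If $\Char(K)\neq2$ and $r>3$, add loops to the quiver for $r=3$. From now on $n>m$.

\smallskip
\textbf{2. The case $q\leq0$.} By~\eqref{e_nonempty} and $2k\geq r$, we have $r-1\leq rm-n\leq[r/2]m-1$. The chain $(m-1,1,m-1,1,\ldots)$ with $r-1$ nodes has total weight at least $[r/2]m-1$. Decrease its weights until the total is $rm-n$, and stretch all $r$ basic paths to degree $m$. Each vertex of a $P_u$ lies on exactly two basic paths, so the quiver has $n$ vertices.

If $\Char(K)=2$, give all edges multiplicity $2$. Then $\deg(h)=2m(r-1)$. If $\Char(K)\neq2$, number the basic paths $1,\ldots,r$ along the chain, and give multiplicity $2$ to those with even numbers less than $r$. Then $\deg(h)=m[(3r-1)/2]$. Lemma~\ref{l_ex} applies in both cases.

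\smallskip
\textbf{3. The case $q\geq1$, $\Char(K)\neq2$.} For $j<m$ and $q\leq3$, take the chain $(j,(1,m-1)^k)$ with edge multiplicities $1,2,\ldots,1,2$. The root has $q-1$ legs. The $j$ vertices at the root are visited $q$ times and all others three times, so $\deg(h)=3n-(3-q)j$.

For $j=m$ and $q\leq2$, use this construction with $m-1$ in place of $j$, and stretch the basic path of the last leg once. The degree is $3n-2m$ for $q=1$ and $3n-m-1$ for $q=2$. For $j=m$ and $q=3$, the chain $((1,m-1)^{k+1})$ with edge multiplicities $2,1,2,\ldots,1,2$ gives degree $3n$. For $q>3$, add loops to the quiver for $q=3$.

\smallskip
\textbf{4. The case $q\geq1$, $\Char(K)=2$.} We use weighted trees of total weight $n$ and give all edges multiplicity $2$. By~\eqref{e_value}, $\deg(h)=\Phi=m(r-2)+2n-(A+B)$, so we need $A+B=\Delta$. Each of the following chains has a basic path of degree $m$ and at least one leg at the root.
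$$\begin{array}{l|l|l}
\text{chain}&\text{range}&A+B\\ \hline
(m,\,j,\,(m-j,j)^{k-1})& j<m,\ q\geq1& j\\
(m,\,(1,m-1)^{k-1},\,1,\,j-1)& j\geq2,\ q\geq2& m-j+1\\
(j,\,(m-j,j)^{k})& j<m,\ q\in\{2,3\}&(q-2)(m-j)\\
((1,m-1)^{k+1})& j=m,\ q=3&0
\end{array}$$
These chains attain $\Delta$ except possibly in two situations.

The first is $q=1$, $j=m$. Here take the first chain with $m-1$ in place of $j$, and stretch the basic path of the last leg once. The degree is $m(r-2)+2n-m$.

The second is that $q\geq4$ is even, $j<m$, $y=[2j/q]\geq1$ and $\Delta=j-y$. Put $z=j-(q/2-1)y$, so that $y\leq z<m$. Take a root of weight $m-y$ without legs. Join it to $q/2$ leaves of weight $y$, and to the first node of a chain with weights $z,(m-z,z)^{k-1}$. Attach exactly one leg to each leaf and no other legs. The total weight is $km+j=n$, and there are $2k+q=r$ edges and legs. The edges give basic paths of degree $m$. Finally, $A=z-y$ and $B=(q/2-1)y$, so $A+B=j-y$.
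\end{proof}

\begin{example}
Let $\Char(K)=2$ and $(n,d,m)=(5,10,3)$. The bounds of~\cite{LopII} give $19\leq D(5,10,3)\leq22$, and Theorem~\ref{t_degree} gives $D(5,10,3)=21$. An extremal quiver consists of three oriented triangles with one common arrow and a loop at the third vertex of each triangle. The path $h$ runs twice along each triangle and once along each loop.
\end{example}

\begin{example}
Let $\Q$ consist of a primitive path $c=a_1\cdots a_l$ and a loop $b_i$ at each vertex $a_i'$. Put $h=c\,a_1b_1\cdots a_lb_l$. Then $\nu(h,c)=l$. By Theorem~\ref{t_gens}, in characteristic $2$ the invariant $\tr(h)$ is indecomposable if and only if $l\geq2$. In any other characteristic it is indecomposable if and only if $l$ is even.
\end{example}

\end{document}
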